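\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\hcf}{hcf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
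\newcommand{\vp}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\an}[1]{\langle #1\rangle}
\begin{document}
\title{Closed special Lagrangian $m$-folds in $\C^m$\\
from evolving quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{s1}

This paper concerns a family of special Lagrangian submanifolds
(SL $m$-folds) in $\C^m$ found by Joyce \cite{Joyc}. Each is traced out
by a real quadric
\[
x_1^2+\cdots+x_a^2-x_{a+1}^2-\cdots-x_m^2=c
\]
lying in a moving Lagrangian plane. For $c=0$ one gets an SL cone
$N_0$, and for $c\ne0$ an SL $m$-fold $N_c$ asymptotic to it. These
serve as models for singular points of SL $m$-folds in Calabi--Yau
manifolds, and for their smoothings. For this purpose they must be
closed subsets of $\C^m$, and one would like them to be embedded.

Let $m\ge3$ and $1\le a<m$. Apart from two elementary cases, the
quadric {\it oscillates}: after a time $T$ it regains its shape, with
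each coordinate $z_j$ rotated through an angle $\be_j$. The main theorem
of Joyce's paper \cite[Th.~5.9]{Joyc} gives countably many families of
closed, immersed SL $m$-folds, by showing that the $\be_j$ lie in $\pi\Q$
for a dense set of parameters. It leaves open which angles occur, how
many solutions have given angles, and which of the $N_c$ are embedded.

We shall prove that the {\it period map}, taking an oscillating solution
to $\xi=(\be_1,\ldots,\be_m)/\pi$, is a real analytic diffeomorphism from
the space of solutions, modulo the obvious symmetries, onto the convex
set
\begin{equation}
\begin{split}
\cB_a=\Bigl\{\xi\in\R^m:\ &\xi_1,\ldots,\xi_a<0<\xi_{a+1},\ldots,\xi_m,\\
&\textstyle\sum_j\xi_j=0,\quad \sum_j|\xi_j|>2,\quad
\sum_j\xi_j^2<2\Bigr\}.
\end{split}
\label{eqB}
\end{equation}
This leads to our main result, Theorem \ref{thmmain}, a complete
classification of the closed examples. There is exactly one family for
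each rational point of $\cB_a$. We read off from $\xi$ its topology, the
congruence class of its cone, and whether $N_c$ is embedded for $c\ne0$.
Embedded $N_c$ with $c\ne0$ exist if and only if $m\ge6$.

The cones behave differently. Joyce expected that when $m=3$ they are
embedded in nearly all cases \cite[after Th.~6.4]{Joyc}, and we prove
this. In every dimension we give an arithmetic condition on $\xi$ which
is necessary for $N_0$ to be embedded, and is automatic when $m=3$.
Theorem \ref{thmcone} shows that it is also sufficient, with at most
$O(b^{m-3/2+\eta})$ exceptions among the roughly $b^{m-1}$ points of
denominator $b$, for any $\eta>0$. We do not know whether there are any
exceptions.

After recalling the construction in \S\ref{s2}, we study the period map
in \S\ref{s3}. It is the gradient of an action integral, and the key step
is to prove that this integral is {\it strictly concave}, using
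holomorphic self-maps of the upper half-plane. The classification is
deduced in \S\ref{s4}. Embedded cones are the subject of \S\ref{s5}, and
the case $m=3$ that of \S\ref{s6}. In \S\ref{s7} we apply the same
results to the self-similar solutions of Lagrangian mean curvature flow
of Joyce, Lee and Tsui \cite{JLT}, for which periodicity was likewise
known for a dense set of parameters.

Some parts of this picture are already known. Joyce
\cite[Props.~5.6, 5.7]{Joyc} computed two limits of the period map, and
showed that it has maximal rank on a dense open set. The
${\rm SO}(a)\times{\rm SO}(m-a)$-invariant cones, which depend on one
parameter, were studied by Haskins \cite{Hask} for $m=3$, by Castro, Li
and Urbano \cite{CLU}, and by Haskins and Kapouleas \cite{HaKa}. The last
authors obtain embedded links for a dense set of parameters, and find the
asymptotics of the period and its derivative at one end of the family.
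For ellipsoids the motion does not oscillate, and the parametrization by
angles is due to Lawlor \cite{Lawl}. The case $m=1$ of \S\ref{s7} is the
theorem of Abresch and Langer \cite{AbLa} on shrinking curves. As far as
the author knows, the image and the injectivity of the period map for
$m\ge3$ have not been determined before.

\section{SL $m$-folds from evolving quadrics}
\label{s2}

An oriented real $m$-dimensional submanifold of $\C^m$ is {\it special
Lagrangian} if it is calibrated by $\Re(\dd z_1\wedge\cdots\wedge\dd z_m)$.
Such submanifolds are Lagrangian and minimal \cite{HaLa}. The rest of
this section summarizes \cite[\S5]{Joyc}.

Fix $m\ge3$ and $1\le a<m$. Put $\ep_j=1$ for $j\le a$ and $\ep_j=-1$ for
$j>a$, and write $\ep=(\ep_1,\ldots,\ep_m)$. For $c\in\R$ let
$P_c=\{x\in\R^m\setminus\{0\}:\sum_j\ep_jx_j^2=c\}$. Given functions
$w_j(t)$ with values in $\C\setminus\{0\}$, define
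\[
\Phi(x,t)=\bigl(w_1(t)x_1,\ldots,w_m(t)x_m\bigr).
\]
Let $N_c$ be the image of $\Phi$ for $x\in P_c$, together with the origin
if $c=0$.

\begin{thm}[{Joyce \cite[Th.~5.1, \S5.2]{Joyc}}]
Suppose that
\begin{equation}
\frac{\dd w_j}{\dd t}=\ep_j\,\overline{w_1\cdots w_{j-1}w_{j+1}\cdots w_m},
\qquad j=1,\ldots,m.
\label{eqode}
\end{equation}
Then $N_c$ is special Lagrangian, and $A=\Im(w_1\cdots w_m)$ is constant.
There are $\al\in\R^m$ and real functions $u,\theta_1,\ldots,\theta_m$ of
$t$ with $w_j={\rm e}^{i\theta_j}\ell_j(u)^{1/2}$, where
$\ell_j(u)=\al_j+\ep_ju$. Writing $Q=\ell_1\cdots\ell_m$, we have
\begin{equation}
\Bigl(\frac{\dd u}{\dd t}\Bigr)^2=4\bigl(Q(u)-A^2\bigr)
\quad\text{and}\quad
\frac{\dd\theta_j}{\dd t}=-\frac{\ep_jA}{\ell_j(u)}.
\label{equ}
\end{equation}
\end{thm}

If $A=0$ then $N_c$ lies in a plane, and if $u$ is constant then the
$w_j$ are exponentials. We call all other solutions {\it oscillating};
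this is case (d) of \cite[\S5.4]{Joyc}. Reversing the signs of $w_1$ and
$t$ if necessary, and applying a dilation, we always take $A=1$.

Let $I$ be the interval on which all the $\ell_j$ are positive. By
\cite[Prop.~5.5]{Joyc} an oscillating solution exists for all $t\in\R$,
and $u$ moves with some period $T$ between the two roots $\ga<\de$ of
$Q=1$ in $I$. Translate $t$ so that $u(0)=\ga$. Then $u$ is even, and
strictly increasing on $[0,T/2]$. The functions
$\psi_j(t)=\theta_j(t)-\theta_j(0)$ are odd and strictly monotone, and
$\psi_j(t+T)=\psi_j(t)+\be_j$, where
\begin{equation}
\be_j=\pi\xi_j=-\ep_j\int_\ga^\de\frac{\dd u}{\ell_j(u)\sqrt{Q(u)-1}}.
\label{eqbeta}
\end{equation}
In particular $\psi_j(T/2)=\be_j/2$.

Let $\cA$ be the set of $\al\in\R^m$ such that $Q>1$ at some point of $I$.
Each $\al\in\cA$ determines a solution, with $|w_j(0)|^2=\ell_j(\ga)$ and
$w_1(0)\cdots w_m(0)=i$, up to a diagonal matrix in ${\rm SU}(m)$. The
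solution determines $\al$ up to a multiple of $\ep$, corresponding to a
translation of $u$. So {\it the space of oscillating solutions, modulo
these symmetries, is} $\cA/\R\ep$.

\section{The period map}
\label{s3}

With a view to \S\ref{s7} we introduce a constant $\ka\le0$, and in this
section we put
\[
Q(u)={\rm e}^{\ka u}\ell_1(u)\cdots\ell_m(u).
\]
We define $I,\cA,\ga,\de,\be$ and $\xi$ from $Q$ as above. When $\ka=0$ we
assume that $m\ge3$ and $1\le a<m$. When $\ka<0$ we allow any
$1\le a\le m$. Call $v\in\R^m$ {\it trivial} if $v=0$, or if $\ka=0$ and
$v\in\R\ep$.

\subsection{Reduction to an action integral}
\label{s31}

Suppose $I\ne\emptyset$. The function $L=\log Q$ has $L''<0$ on $I$, and
tends to $-\infty$ at both ends. So $Q$ has a unique critical point $u_0$
in $I$, a maximum, with value $Q_0$. As $L$ is concave in $(\al,u)$, the
set $\cA=\{Q_0>1\}$ is the projection of an open convex set, and is open
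and convex. Its closure $\bar\cA$ is $\{\al:I\ne\emptyset,\ Q_0\ge1\}$.
Since $\pd\log Q_0/\pd\al_j=1/\ell_j(u_0)$, the boundary $\pd\cA$ is a
nonsingular hypersurface, with inward unit normal $\mathbf n$ proportional
to $\bigl(1/\ell_j(u_0)\bigr)_{j=1}^m$. On $\pd\cA$ we put $\ga=\de=u_0$.

The function $s=\operatorname{sign}(u-u_0)\sqrt{Q_0-Q(u)}$ is a real
analytic diffeomorphism from $I$ to $J=(-Q_0^{1/2},Q_0^{1/2})$. Write
$u=\vp(s)$ for its inverse, which also depends analytically on $\al$.
With $E=(Q_0-1)^{1/2}$ we have $Q-1=E^2-s^2$, and $\vp$ maps $[-E,E]$ to
$[\ga,\de]$.

\begin{dfn}
The {\it action} is the continuous function $S:\bar\cA\to[0,\infty)$
given by
\[
S(\al)=2\int_\ga^\de\arctan\sqrt{Q(u)-1}\,\dd u.
\]
\end{dfn}

\begin{lem}
\label{lemS}
$S$ is real analytic on $\cA$, with $\pd S/\pd\al_j=|\be_j|$. Its gradient
extends continuously to $\bar\cA$, and equals $\sqrt2\,\pi\,\mathbf n$ on
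$\pd\cA$.
\end{lem}

\begin{proof}
The integrand vanishes at $\ga$ and $\de$, and its derivative in $\al_j$
is $\ell_j^{-1}(Q-1)^{-1/2}$. So $\pd S/\pd\al_j=|\be_j|$. Substituting
$u=\vp(E\sin\tau)$ gives
\[
|\be_j|=\int_{-\pi/2}^{\pi/2}
\frac{\vp'(E\sin\tau)}{\ell_j(\vp(E\sin\tau))}\,\dd\tau,
\]
which is analytic on $\cA$ and continuous on $\bar\cA$. On $\pd\cA$ it
equals $\pi\vp'(0)/\ell_j(u_0)$, and there
$\vp'(0)^{-2}=-\frac12Q''(u_0)=\frac12\sum_k\ell_k(u_0)^{-2}$.
\end{proof}

The boundary value agrees with the second limit in
\cite[Prop.~5.6]{Joyc}.

\subsection{Concavity of the action}
\label{s32}

Let $\HH$ be the open upper half-plane, and put
$\la_j=\ep_j/\ell_j=(u+\ep_j\al_j)^{-1}$. Then $L'=\ka+\sum_j\la_j$, and
$\Im\la_j<0$ for $u\in\HH$. The next lemma is a form of the classical
description of $\log Q$ as a conformal map onto a comb domain, for which
see \cite{ErYu}.

\begin{lem}
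\label{lemphi}
The function $\vp$ continues analytically from $J$ to a holomorphic map
$\HH\to\HH$.
\end{lem}

\begin{proof}
Define $L=\ka u+\sum_j\log\ell_j$ on $\HH$ using principal logarithms. As
$\Im L'<0$, it is a local biholomorphism. It extends continuously to the
real axis away from the zeros of $Q$, and $|L|\to\infty$ at these zeros
and at infinity. On $I$ it takes values in $(-\infty,\log Q_0]$. To the
left of $\bar I$ some $\ell_j$ are negative, all with $j\le a$, so that
$\Im L\ge\pi$. Similarly $\Im L\le-\pi$ to the right of $\bar I$.

Thus no boundary value of $L$ lies in the domain
\[
\Omega=\{\zeta\in\C:|\Im\zeta|<\pi\}\setminus(-\infty,\log Q_0].
\]
So $L:L^{-1}(\Omega)\to\Omega$ is proper, and is a covering map. Now
$\zeta(s)=\log(Q_0-s^2)$ maps $\HH$ to $\Omega$. Since $\vp'>0$ on $J$, for
$s\in\HH$ near $J$ we have $\vp(s)\in\HH$ and $L(\vp(s))=\zeta(s)$. As
$\HH$ is simply connected, this lift of $\zeta$ extends to all of $\HH$.
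\end{proof}

\begin{prop}
\label{propconc}
If $\al\in\cA$ and $v\in\R^m$ is nontrivial, then $\pd_v^2S(\al)<0$.
\end{prop}

\begin{proof}
Let $\Gamma$ be a thin clockwise loop around $[\ga,\de]$. Let $y$ be the
branch of $\sqrt{Q-1}$, defined near $[\ga,\de]$ but off this segment,
which is positive on its upper side. Put
\[
f=\sum_j\frac{v_j}{\ell_j}=\sum_j\la_j\ep_jv_j,\qquad
G=\sum_j\la_jv_j^2,\qquad R=\frac{f^2}{L'}-G.
\]
By Lemma \ref{lemS} we have $\pd_vS=\frac12\oint_\Gamma f\,\dd u/y$, and
the same loop serves for nearby $\al$. Now $\pd_vf=G'$ and $\pd_vQ=Qf$,
while $\dd(1/y)=-\frac12QL'y^{-3}\dd u$. Differentiating again and
integrating by parts gives
\begin{equation}
\pd_v^2S=\frac12\oint_\Gamma\Bigl(\frac{\dd G}{y}
+\frac{f^2}{L'}\,\dd\Bigl(\frac1y\Bigr)\Bigr)
=-\frac12\oint_\Gamma\frac{\dd R}{y}.
\label{eqhess}
\end{equation}

We claim that the real rational function $R$ maps $\HH$ to $\HH$. Let
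$u\in\HH$ and $h=f/L'$. Then
\[
\ka|h|^2+\sum_j\la_j|\ep_jv_j-h|^2=G-(h+\bar h)f+|h|^2L'=G-hf=-R,
\]
so that $\Im R=-\sum_j|\ep_jv_j-h|^2\Im\la_j\ge0$. If equality holds then
$v=h\ep$. Then $hL'=f=h(L'-\ka)$, so $\ka h=0$ and $v$ is trivial. This
proves the claim.

By Lemma \ref{lemphi}, $R\circ\vp$ also maps $\HH$ to $\HH$. It therefore
has a Nevanlinna representation \cite[Ch.~II]{Dono}
\[
R(\vp(s))=c_0+c_1s+\int_\R\Bigl(\frac1{\tau-s}-\frac\tau{1+\tau^2}\Bigr)
\dd\sigma(\tau),
\]
with $c_0\in\R$, $c_1\ge0$ and $\sigma$ a nonnegative measure. The only
zero of $L'$ in $I$ is $u_0$, so $R\circ\vp$ is real and analytic on
$J\setminus\{0\}$. By Stieltjes inversion, $\sigma|_J$ is a point mass
$\rho\ge0$ at $0$. Hence
\[
R(\vp(s))=-\frac\rho s+K(s),\quad\text{where}\quad
K'(s)=c_1+\int_{\R\setminus J}\frac{\dd\sigma(\tau)}{(\tau-s)^2}.
\]
So either $K'>0$ on $J$, or $K$ is a real constant.

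Suppose $K$ is constant. Then $\rho>0$, as $R$ is nonconstant, and
$s=\rho/(K-R(u))$ is a rational function of $u$ taking $\HH$ to $\HH$. Its
square is $Q_0-Q$. This forces $\ka=0$, and makes $s$ a polynomial of
degree $m/2$. But a polynomial taking $\HH$ to $\HH$ has degree at most
one, which contradicts $m\ge3$. Thus $K'>0$ on $J$.

Finally we change variable to $s$ in \eqref{eqhess}. The pole contributes
a multiple of $\oint s^{-2}(E^2-s^2)^{-1/2}\dd s$, which is zero, as one
sees by moving the loop out to infinity. Therefore
\[
\pd_v^2S=-\int_{-E}^E\frac{K'(s)\,\dd s}{\sqrt{E^2-s^2}}<0.\qedhere
\]
\end{proof}

\subsection{The image of the period map}
\label{s33}

For $\mu\in\R^m$ write $\mu_+=\sum_{j\le a}\mu_j$ and
$\mu_-=\sum_{j>a}\mu_j$.

\begin{thm}
\label{thmper}
The map $\nabla S$ is a real analytic diffeomorphism from $\cA$, modulo
trivial vectors, onto the set of $\mu\in(0,\infty)^m$ such that
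\begin{equation}
\mu_+>\pi,\qquad |\mu|<\sqrt2\,\pi,\qquad
\begin{cases}\mu_+=\mu_- & \text{if }\ka=0,\\
\mu_+>\mu_- & \text{if }\ka<0.\end{cases}
\label{eqmu}
\end{equation}
In particular, when $\ka=0$ the period map $\xi:\cA/\R\ep\to\cB_a$ is a
real analytic diffeomorphism.
\end{thm}

\begin{proof}
We first show that $\mu=\nabla S(\al)$ satisfies \eqref{eqmu}. Its entries
are positive. As $2\arctan\sqrt{Q-1}$ vanishes at $\ga,\de$ and has
derivative $L'/\sqrt{Q-1}$, we have
\[
\mu_+-\mu_-=-\ka\int_\ga^\de\frac{\dd u}{\sqrt{Q-1}},
\]
which gives the last condition.

Along the ray $\al-\tau\mu$, $\tau\ge0$, the function $S$ is strictly
concave with initial slope $-|\mu|^2$. Since $S\ge0$, the ray meets
$\pd\cA$ at some point $\al^0$, and the slope there is less than
$-|\mu|^2$. So $|\mu|^2<\mu\cdot\nabla S(\al^0)\le\sqrt2\,\pi|\mu|$ by
Lemma \ref{lemS}.

Next let $v$ have $v_j=1$ for $j\le a$ and $v_j=0$ for $j>a$. The ray
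$\al+\tau v$, $\tau\ge0$, lies in $\cA$. Fix $0<\eta<1$, and let $u_0$ be
the critical point for $\al$. For the parameters $\al+\tau v$ and for
$u\in[u_0-\eta\tau,u_0]$, the factors $\ell_j$ with $j\le a$ exceed
$(1-\eta)\tau$, and the other factors of $Q$ have positive lower bounds
independent of $\tau$. So $Q\to\infty$ uniformly on this interval as
$\tau\to\infty$. Letting $\eta\to1$ gives
$\liminf_{\tau\to\infty}S(\al+\tau v)/\tau\ge\pi$. By strict concavity
the initial slope $\mu_+$ exceeds $\pi$.

As $\cA$ is convex, Proposition \ref{propconc} shows that $\nabla S$ is
injective modulo trivial vectors, and is a local diffeomorphism to the
set \eqref{eqmu}. It remains to prove surjectivity. Given $\mu$ in this
set, we minimize $F(\al)=\mu\cdot\al-S(\al)$ over $\bar\cA$.

Put $\rho_j=\ell_j(\de)>0$. Then $\al=\rho-\de\ep$ and
$\ka\de+\sum_j\log\rho_j=0$. For $j\le a$ we have $\ga>-\al_j$, so that
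$\de-\ga<\rho_j$. Hence
$S\le\pi\min_{j\le a}\rho_j\le\pi\,\mu\cdot\rho/\mu_+$, and
\begin{equation}
F(\al)\ge(1-\pi/\mu_+)\,\mu\cdot\rho-(\mu_+-\mu_-)\de.
\label{eqcoer}
\end{equation}
If $\ka=0$ then $F$ is invariant under translation by $\R\ep$, so we may
restrict to $\de=0$. Then $\al=\rho$, and \eqref{eqcoer} bounds $\al$ on
each sublevel set of $F$. If $\ka<0$ then
$\de=|\ka|^{-1}\sum_j\log\rho_j$, and the right hand side of
\eqref{eqcoer} is $\sum_j(k_j\rho_j-k\log\rho_j)$ for constants
$k_j,k>0$. So on a sublevel set $\rho$ lies in a compact subset of
$(0,\infty)^m$, and again $\al$ is bounded.

Thus $F$ attains its minimum. At a point of $\pd\cA$ its derivative along
$\mathbf n$ is $\mu\cdot\mathbf n-\sqrt2\,\pi<0$. So the minimum lies in
$\cA$, and there $\nabla S=\mu$. The last assertion follows as
$\pi\xi_j=-\ep_j\mu_j$.
\end{proof}

\section{Closed solutions}
\label{s4}

We return to $\ka=0$, and write $N_c(\xi)$ for the SL $m$-fold with
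period $\xi\in\cB_a$. When $\xi$ is rational we write
$\xi=(n_1,\ldots,n_m)/b$, for integers with $b>0$ and
$\hcf(n_1,\ldots,n_m,b)=1$, and call $b$ the {\it denominator} of $\xi$.

Put $W=w_1\cdots w_m$ and $D=\diag(\la_1,\ldots,\la_m)$, evaluated at
$u(t)$. Let $\Pi_t$ be the Lagrangian plane $\Phi(\R^m\times\{t\})$. Then
\eqref{eqode} says that
\begin{equation}
\pd_t\Phi=\bar WD\Phi,\qquad\text{where }\Im W=1.
\label{eqvel}
\end{equation}
This vector does not lie in $\Pi_t$ when $x\ne0$, so $\Phi$ is an
immersion on $P_c\times\R$.

\subsection{Closure and double points}
\label{s41}

If $z=\Phi(x,t)$ with $x\in P_c$, then
$\sum_j\ep_j|z_j|^2/\ell_j(u(t))=c$. The left hand side is strictly
decreasing as a function of $u\in I$. Hence
\begin{equation}
u(t)\text{ is determined by }|z_1|,\ldots,|z_m|.
\label{eqdet}
\end{equation}

For rational $\xi$ put
$\sigma=\diag\bigl((-1)^{n_1},\ldots,(-1)^{n_m}\bigr)$, and let $M_c$ be
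the quotient of $P_c\times\R$ by the group generated by
$(x,t)\mapsto(\sigma x,t+bT)$. Then $\Phi$ descends to $M_c$.

\begin{lem}
\label{lemclosed}
$N_c(\xi)$ is closed if and only if $\xi$ is rational. In this case
$\Phi:M_c\to\C^m\setminus\{0\}$ is a proper immersion, and is one-to-one
over a dense open subset of its image.
\end{lem}

\begin{proof}
Choose $x\in P_c$ with all $x_j\ne0$. By \eqref{eqdet}, $N_c$ meets the
torus $|z_j|=|w_j(0)x_j|$ in a countable set. This set contains the orbit
of $\Phi(x,0)$ under the powers of $\diag({\rm e}^{i\be_j})$, whose
closure is uncountable if some $\xi_j$ is irrational. Then $N_c$ is not
closed.

Let $\xi$ be rational. As $|\Phi(x,t)|/|x|$ is bounded above and away
from zero, $\Phi$ is proper on $M_c$ and $N_c$ is closed. Suppose that
$\Phi(x,t)=\Phi(x',t')$, with all $x_j\ne0$ and
$2b\psi_1(t)\notin\pi\Z$. Then $t'=kT\pm t$ for some $k\in\Z$ by
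\eqref{eqdet}, and $\psi_j(t')-\psi_j(t)\in\pi\Z$ for all $j$. The minus
sign would give $k\be_1-2\psi_1(t)\in\pi\Z$, which is excluded. The plus
sign gives $b\mid k$, so the two points agree in $M_c$.
\end{proof}

We call $N_c$ {\it embedded} if $\Phi$ is injective on $M_c$. For $c=0$
this means that the link of the cone is embedded.

\begin{prop}
\label{propemb}
Let $\xi$ be rational.
\begin{itemize}
\item[{\rm(a)}] For $c>0$, $N_c$ is embedded if and only if
$n_1=\cdots=n_a=-1$. For $c<0$, it is embedded if and only if
$n_{a+1}=\cdots=n_m=1$.
\item[{\rm(b)}] $N_0$ is embedded if and only if, for all $i\le a<j$, we
have $\hcf(n_i,n_j,b)=1$ and the arc
$\bigl\{\frac2\pi(\psi_i(t),\psi_j(t)):0<t<T/2\bigr\}$ misses the lattice
$\Z^2+\Z(\xi_i,\xi_j)$.
\end{itemize}
\end{prop}

\begin{proof}
Two distinct points $(x,t),(x',t')$ of $M_c$ with the same image have
$t'-t\notin bT\Z$. Let $\Sigma=\{j:x_j\ne0\}$ be the support of $x$. Given
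$x,t,t'$, by \eqref{eqdet} there is an $x'\in P_c$ with
$\Phi(x,t)=\Phi(x',t')$ exactly when $u(t)=u(t')$ and
$\psi_j(t')-\psi_j(t)\in\pi\Z$ for all $j\in\Sigma$. Then $x'$ also has
support $\Sigma$.

If $t'=t+kT$, the condition is that $k\xi_j\in\Z$ for $j\in\Sigma$.
Otherwise, after exchanging $t,t'$ if necessary and translating both by a
multiple of $T$, we have $0<t<T/2$ and $t'=kT-t$. The condition is then
that $2\psi_j(t)/\pi-k\xi_j\in\Z$ for $j\in\Sigma$. So there are no
double points with support $\Sigma$ if and only if
\begin{itemize}
\item[(i)] $b$ and the $n_j$ for $j\in\Sigma$ have highest common factor
$1$, and
\item[(ii)] $(2\psi_j(t)/\pi)_{j\in\Sigma}\notin
\Z^\Sigma+\Z(\xi_j)_{j\in\Sigma}$ for $0<t<T/2$.
\end{itemize}
These conditions persist when $\Sigma$ is enlarged, so we need only
consider minimal supports. For $c=0$ these are the pairs $\{i,j\}$ with
$i\le a<j$, which proves (b). For $c>0$ they are the sets $\{i\}$ with
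$i\le a$. Given (i), the lattice in (ii) is then $b^{-1}\Z$, while
$2\psi_i/\pi$ runs over the interval $(n_i/b,0)$. So (i) and (ii) hold
exactly when $n_i=-1$. The case $c<0$ is the same.
\end{proof}

\subsection{Congruences}
\label{s42}

Next we recover $\xi$ from the cone, by means of its second fundamental
form. For $m=3$ this form was used to characterize Joyce's examples by
Bryant \cite[\S3.5]{Brya}.

\begin{prop}
\label{propcong}
Let $\xi\in\cB_a$ and $\xi'\in\cB_{a'}$ be rational. Then
$N_0(\xi')=gN_0(\xi)$ for some $g\in{\rm U}(m)$ if and only if $\xi'$ is a
permutation of $\xi$ or of $-\xi$.
\end{prop}

\begin{proof}
Equation \eqref{eqode} is preserved by permuting the pairs $(w_j,\ep_j)$,
and by $(t,\ep)\mapsto(-t,-\ep)$, which replaces $\xi$ by $-\xi$ and $c$
by $-c$. So the `if' part follows from the uniqueness in Theorem
\ref{thmper}.

For the converse, by Lemma \ref{lemclosed} $g$ identifies a connected
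open piece of $M_0$ with one of $M_0'$. It preserves the symmetric cubic
form $C(X,Y,Z)=\an{{\rm II}(X,Y),iZ}$, where $\an{\,,}$ is the Euclidean
inner product. We show that it preserves the foliation by the quadrics
$t=\text{const}$.

The leaf at time $t$ is $\{z\in\Pi_t:\an{Dz,z}=0\}$. By \eqref{eqvel} it
is orthogonal to $\pd_t\Phi$, and for $X,Y,Z$ tangent to it we have
\begin{gather*}
C(X,Y,Z)=0,\qquad
C(\pd_t\Phi,X,Y)=\an{\bar WDX,iY}=-\an{DX,Y},\\
C(\pd_t\Phi,X,\pd_t\Phi)=|W|^2\an{DX,iD\Phi}=0.
\end{gather*}
Let $\nu$ be the unit $1$-form along $\dd t$, and $B$ the restriction of
$\an{DX,X}$ to the tangent space of the leaf, which has rank $m-2$. As
$N_0$ is minimal, $C$ is trace-free. So as a cubic polynomial it is a
nonzero multiple of
\begin{equation}
\nu\,\bigl(3B-(\tr B)\nu^2\bigr).
\label{eqcubic}
\end{equation}

Suppose $m\ge4$. Each component of $P_0$ contains a point with support
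$\{1,m\}$. There $\tr B=\la_2+\cdots+\la_{m-1}$, a nonzero rational
function of $u$. By analyticity $\tr B\ne0$ on a dense open set. On this
set the quadratic factor in \eqref{eqcubic} has rank $m-1\ge3$ and is
irreducible. So $\nu$ is the only linear factor of $C$, and $g$ preserves
the foliation.

Suppose $m=3$. By \cite[\S6.1]{Joyc} the link has coordinates $(s,t)$ in
which its metric is $\Lambda(\dd s^2+\dd t^2)$, where
$\Lambda=\Lambda_1(s)+\Lambda_2(t)$ with $\Lambda_2$ analytic, periodic
and nonconstant. In each tangent plane of the link, \eqref{eqcubic}
vanishes on three lines at angles $\pi/3$, one being the $s$-direction.
So $g$ is a conformal map $(s,t)\mapsto(s',t')$ which takes the
$s$-direction to a constant direction. Hence it is a similarity. If this
direction is not the $s'$-direction, then the Hessian of $\Lambda$ is
diagonal in two orthonormal frames differing by a rotation through
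$\pm\pi/3$, and so is scalar. Then $\Lambda_2''(t)=\Lambda_1''(s)$ is
constant, a contradiction. So again $g$ preserves the foliation.

An open piece of a leaf spans $\Pi_t$. Thus $g\Pi_t=\Pi'_{t'}$ for $t$
near some $t_0$, where $t\mapsto t'$ is an analytic local diffeomorphism.
The composition of the reflections in $\Pi_t$ and $\Pi_{t_0}$ is
$\diag\bigl({\rm e}^{2i(\theta_j(t)-\theta_j(t_0))}\bigr)$. Comparing
eigenvalues, we see that after a permutation and a translation the curves
$\psi(\R)$ and $\psi'(\R)$ in $\R^m$ share an arc. Both are graphs of
analytic functions over the whole first axis, so they coincide.

The slope $\dd\psi_m/\dd\psi_1=-\ell_1(u)/\ell_m(u)$ is greatest exactly
at the points $\psi(kT)=k\be$. So the group of translations preserving
$\psi(\R)$ is $\Z\be$. Hence the permuted vector $\be'$ equals $\pm\be$.
\end{proof}

\subsection{The classification}
\label{s43}

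We can now state our main result, which sharpens \cite[Th.~5.9]{Joyc}.

\begin{thm}
\label{thmmain}
Let $m\ge3$ and $1\le a<m$. Up to dilations and ${\rm SU}(m)$, the closed
SL $m$-folds arising from oscillating solutions of \eqref{eqode} are
exactly the $N_c(\xi)$ with $c\in\R$ and $\xi=(n_1,\ldots,n_m)/b$, where
$n_1,\ldots,n_m$ and $b>0$ are integers with highest common factor $1$
such that
\begin{equation}
\begin{gathered}
n_1,\ldots,n_a<0<n_{a+1},\ldots,n_m,\\
\sum_{j=1}^mn_j=0,\qquad \sum_{j=1}^m|n_j|>2b,\qquad
\sum_{j=1}^mn_j^2<2b^2.
\end{gathered}
\label{eqint}
\end{equation}
Each such $\xi$ comes from exactly one point of $\cA/\R\ep$. Moreover:
\begin{itemize}
\item[{\rm(a)}] $N_c(\xi)\setminus\{0\}$ is the image of a proper,
generically one-to-one immersion of $M_c$ in $\C^m\setminus\{0\}$. If
$n_1+\cdots+n_a$ is even then $M_c\cong P_c\times\cS^1$. If it is odd,
then $M_c$ is the mapping torus of the map $P_c\to P_c$ which changes the
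signs of $x_1$ and $x_m$.
\item[{\rm(b)}] Two cones $N_0(\xi),N_0(\xi')$ are congruent under
${\rm U}(m)$ if and only if $\xi'$ is a permutation of $\pm\xi$.
\item[{\rm(c)}] $N_c(\xi)$ is embedded for $c>0$ if and only if
$n_1=\cdots=n_a=-1$, and for $c<0$ if and only if
$n_{a+1}=\cdots=n_m=1$.
\end{itemize}
\end{thm}

Here $P_c$ is $\cS^{a-1}\times\R^{m-a}$ for $c>0$, is
$\R^a\times\cS^{m-a-1}$ for $c<0$, and is
$\cS^{a-1}\times\cS^{m-a-1}\times(0,\infty)$ for $c=0$.

\begin{proof}
Conditions \eqref{eqint} say that $\xi\in\cB_a$. So everything but the
diffeomorphism type of $M_c$ follows from Theorem \ref{thmper}, Lemma
\ref{lemclosed} and Propositions \ref{propemb} and \ref{propcong}. Now
$M_c$ is a mapping torus of $\sigma\in{\rm O}(a)\times{\rm O}(m-a)$, and
so depends only on the component of this group containing $\sigma$. As
$\sum_jn_j=0$, both blocks of $\sigma$ have determinant
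$(-1)^{n_1+\cdots+n_a}$. This gives (a).
\end{proof}

\begin{cor}
For each $m$, only finitely many $\xi$ give an embedded $N_c(\xi)$ with
$c\ne0$. There is such a $\xi$ if and only if $m\ge6$.
\end{cor}

\begin{proof}
By symmetry we may take $c>0$, so that $n_1=\cdots=n_a=-1$. Then
\eqref{eqint} becomes
\[
n_{a+1}+\cdots+n_m=a,\qquad b<a,\qquad a+n_{a+1}^2+\cdots+n_m^2<2b^2.
\]
This has finitely many solutions, and forces $b\ge2$ and $a\ge3$. For
$(a,m)=(3,4),(3,5),(4,5)$ the left side of the last inequality is at
least $12,8,20$ respectively, and the right side is at most $8,8,18$. For
$m\ge6$ we can take $a=m-1$ and $b=m-2$.
\end{proof}

\begin{ex}
When $m=6$ and $c>0$, the embedded examples are given up to permutation
by the four vectors
\begin{align*}
&\tfrac12(-1,-1,-1,1,1,1),&&\tfrac13(-1,-1,-1,-1,2,2),\\
&\tfrac13(-1,-1,-1,-1,1,3),&&\tfrac14(-1,-1,-1,-1,-1,5).
\end{align*}
\end{ex}

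\section{Embedded cones}
\label{s5}

By Proposition \ref{propemb}(b), a necessary condition for $N_0(\xi)$ to
be embedded is
\begin{equation}
\hcf(n_i,n_j,b)=1\quad\text{for all }i\le a<j.
\label{eqhcf}
\end{equation}
The remaining condition is that certain transcendental arcs should miss
a lattice. We shall show that this rarely fails, by counting rational
points with the method of Pila and Wilkie \cite{PiWi}.

Put $d=m-1$, and regard $\cB_a$ as a bounded, open, convex subset of
$\R^d$ by omitting $\xi_m$. Fix $i\le a<j$. By \eqref{equ},
$p=2\psi_i(t)/\pi$ is a decreasing diffeomorphism of $\R$. So by Theorem
\ref{thmper} we may write $2\psi_j(t)/\pi=F(\xi,p)$, with $F$ real
analytic on $\cB_a\times\R$. We have
\begin{equation}
F(\xi,k\xi_i)=k\xi_j\quad\text{for }k\in\Z,\qquad
\pd_pF=-\ell_i(u)/\ell_j(u).
\label{eqF}
\end{equation}
Define $X\subset\R^{d+3}$ by
\[
X=\bigl\{(\xi,p,q,r):\xi\in\cB_a,\ \xi_i<p<0,\ q=F(\xi,p),\
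r=\xi_iq-\xi_jp\bigr\}.
\]
It is a bounded submanifold of dimension $d+1$. The interval $\xi_i<p<0$
corresponds to $0<t<T/2$, where $\pd_pF$ is strictly monotone. So the
graph of $F(\xi,\cdot)$ over this interval does not meet its chord. That
is, {\it $r\ne0$ on $X$.}

\begin{lem}
\label{lemX}
{\rm(a)} No nonempty open subset of $X$ lies in an algebraic set of
dimension $d+1$.

\noindent{\rm(b)} If $V\subset\R^{d+3}$ is an affine subspace of dimension
$d$, then the projection of $V\cap X$ to $\cB_a$ has empty interior.
\end{lem}

\begin{proof}
If (a) fails then a nonzero polynomial in $(\xi,p,q)$ vanishes on an open
part of the graph of $F$, and hence on all of it. So for some $\xi$, a
nonzero polynomial $G(p,q)$ vanishes on the curve $q=F(\xi,p)$, $p\in\R$.
As $r=\xi_iq-\xi_jp$ is not identically zero on this analytic curve, we
may remove all factors of $r$ from $G$. But by \eqref{eqF} the curve meets
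the line $r=0$ infinitely often, so $r$ divides $G$, a contradiction.

If (b) fails then $V$ is the graph of an affine map
$\xi\mapsto(p(\xi),q(\xi),r(\xi))$, and
\begin{equation}
r(\xi)=\xi_iF(\xi,p(\xi))-\xi_jp(\xi)
\label{eqr}
\end{equation}
on an open set, where $r(\xi)\ne0$. By analyticity \eqref{eqr} holds on
all of $\cB_a$.

Let $\xi^0$ satisfy $\ep_k\xi^0_k<0$ for all $k$, $\sum_k\xi^0_k=0$ and
$|\xi^0|^2=2$. Choose $\al^0$ proportional to $(1/|\xi^0_k|)_{k=1}^m$ with
$\al^0_k>0$ and $\prod_k\al^0_k=1$. Then $u_0=0$ and $\al^0\in\pd\cA$. Let
$\al\to\al^0$ in $\cA$. Then $\xi\to\xi^0$ by Lemma \ref{lemS}, and
$\ga,\de\to0$. So $\pd_pF\to-\al^0_i/\al^0_j=\xi^0_j/\xi^0_i$ uniformly in
$p\in\R$. As $\xi_iF-\xi_jp$ vanishes for $p\in\xi_i\Z$, it tends to zero
uniformly in $p$. Hence $r(\xi^0)=0$.

The points $\xi^0$ form a nonempty open subset of an ellipsoid in $\R^d$,
and $d\ge2$. So the affine function $r(\xi)$ is zero, a contradiction.
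\end{proof}

We use three results from the literature. `Definable' refers to the
structure $\R_{\rm an,exp}$, which is o-minimal \cite{DrMi}, and $\eta>0$
is arbitrary.
\begin{itemize}
\item[(A)] A convergent integral of a nonnegative semialgebraic function
depending on parameters is a definable function of the parameters
\cite{CLR}.
\item[(B)] Let $Y\subset\R^n$ be definable. The rational points of $Y$ of
height at most $H$ are covered by $O(H^\eta)$ definable subsets
$Z\subset Y$, each contained in a real algebraic set of dimension
$\dim Z$ and of degree $O(1)$. The constants depend only on $Y$ and
$\eta$. This is part of the block form of the Pila--Wilkie theorem
\cite[Def.~3.2, Th.~3.6]{Pila2}.
\item[(C)] An irreducible real affine variety in $\R^n$ of dimension
$k\ge1$ and degree $e$ has $O(H^{k-1+1/e+\eta})$ integer points of height
at most $H$, with constant depending only on $n,k,e,\eta$
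\cite[Th.~A]{Pila1}.
\end{itemize}

\begin{thm}
\label{thmcone}
Let $m\ge3$, $1\le a<m$ and $\eta>0$. If $N_0(\xi)$ is embedded then
\eqref{eqhcf} holds. Conversely, the number of $\xi\in\cB_a$ of
denominator $b$ which satisfy \eqref{eqhcf}, but for which $N_0(\xi)$ is
not embedded, is $O(b^{m-3/2+\eta})$.
\end{thm}

\begin{proof}
Let $\xi$ be such an exception. By Proposition \ref{propemb}(b), for some
$i\le a<j$ there is a point $(\xi,p,q,r)\in X$ with
$(p,q)=k(\xi_i,\xi_j)+(k_1,k_2)$ for integers $k,k_1,k_2$. Then
$r=k_2\xi_i-k_1\xi_j$. So all the coordinates of this point, {\it including
the last}, lie in $b^{-1}\Z$. It is enough to bound, for each $i,j$, the
size of the projection of $X\cap b^{-1}\Z^{d+3}$ to $\cB_a$.

We can parametrize $X$ by the semialgebraic set of $(\al,u)$ with
$\al\in\cA$ and $\ga<u<\de$. Up to constant factors, the functions
$\xi,p,q$ are then the integrals \eqref{eqbeta} and the same integrals
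taken over $[\ga,u]$. So $X$ is definable by (A). The points to be
counted have height $O(b)$. By (B) they lie in $O(b^\eta)$ sets $Z$, and
$\dim Z\le d$ by Lemma \ref{lemX}(a). Hence they lie in $O(b^\eta)$
irreducible varieties $V$ of dimension at most $d$ and bounded degree.

If $\dim V<d$ or $\deg V\ge2$, then applying (C) to $bV$ shows that $V$
contains $O(b^{d-1/2+\eta})$ of the points. Otherwise $V$ is an affine
subspace of dimension $d$. As $V$ varies over all such subspaces, the
projections of $V\cap X$ form a definable family of subsets of $\cB_a$,
each with empty interior by Lemma \ref{lemX}(b). By cell decomposition,
each is a union of boundedly many cells of dimension less than $d$. Such a
cell projects injectively to some coordinate hyperplane, and so contains
$O(b^{d-1})$ points of $b^{-1}\Z^d$.

The total is $O(b^{d-1/2+2\eta})$. As $d=m-1$ and $\eta$ is arbitrary, the
theorem follows.
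\end{proof}

For comparison, counting lattice points in dilates of the convex set
$\cB_a$ and applying M\"obius inversion shows that the number of
$\xi\in\cB_a$ of denominator $b$ is
\begin{equation}
\vol(\cB_a)\,b^{m-1}\prod_{p\mid b,\ p\text{ prime}}(1-p^{1-m})
+O(b^{m-2+\eta}).
\label{eqcount}
\end{equation}
The product is at least $6/\pi^2$. If $b$ is prime then \eqref{eqhcf}
always holds, since otherwise $n_i^2+n_j^2\ge2b^2$. Thus we have:

\begin{cor}
For all $m\ge3$ and $1\le a<m$, the proportion of $\xi\in\cB_a$ of
denominator $b$ for which $N_0(\xi)$ is embedded tends to $1$ as
$b\to\infty$ through the primes.
\end{cor}

Theorem \ref{thmcone} does not show that \eqref{eqhcf} is always
sufficient. To decide this one would have to understand the rational
values of the incomplete abelian integrals $\psi_i/\pi$ and $\psi_j/\pi$,
and we leave it open.

\section{The 3-dimensional case}
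\label{s6}

Let $m=3$. By Theorem \ref{thmmain}(b) we may take $a=1$ and
$\xi=(-k-l,k,l)/b$ with $k\le l$. Since $\sum_jn_j=0$, condition
\eqref{eqhcf} is just $\hcf(k,l,b)=1$, and so is automatic. The set
$\cB_1$ is a $60^\circ$ circular segment, with area
$\frac\pi{3\sqrt3}-\frac12$ in the coordinates $(\xi_2,\xi_3)$. Theorems
\ref{thmmain} and \ref{thmcone} and equation \eqref{eqcount} give the
following.

\begin{thm}
The ${\rm U}(3)$-congruence classes of closed SL cones in $\C^3$ arising
from oscillating solutions are in one-to-one correspondence with triples
of positive integers $(k,l,b)$ such that
\[
k\le l,\qquad \hcf(k,l,b)=1,\qquad k+l>b,\qquad k^2+kl+l^2<b^2.
\]
The link is one immersed torus if $k+l$ is odd, and an antipodal pair of
immersed tori if $k+l$ is even. For each $b$ the number of classes is
\[
\Bigl(\frac\pi{6\sqrt3}-\frac14\Bigr)b^2
\prod_{p\mid b,\ p\text{ prime}}(1-p^{-2})+O(b^{1+\eta}),
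\]
and all but $O(b^{3/2+\eta})$ of them have embedded link. The SL
$3$-folds $N_c$ with $c\ne0$ are never embedded.
\end{thm}

So the embedded cones have density one, as Joyce expected.

\begin{ex}
There are no triples with $b\le6$. Those with $b\le8$ are $(4,4,7)$,
$(3,6,8)$ and $(4,5,8)$. By \eqref{eqbeta} we have $k=l$ exactly when
$\al_2=\al_3$. So the first is one of the ${\rm SO}(2)$-invariant cones of
Haskins \cite{Hask}, and the other two are the simplest closed examples
in which the quadrics are not cones of revolution.
\end{ex}

\section{Self-similar solutions}
\label{s7}

Joyce, Lee and Tsui \cite[Th.~A]{JLT} generalize \eqref{eqode} to the
system
\begin{equation}
\frac{\dd w_j}{\dd t}=\ep_j{\rm e}^{i\vartheta}\,
\overline{w_1\cdots w_{j-1}w_{j+1}\cdots w_m},\qquad
\frac{\dd\vartheta}{\dd t}=\ka\Im({\rm e}^{-i\vartheta}w_1\cdots w_m).
\label{eqjlt}
\end{equation}
For $c\ne0$, the submanifold $N_c$ is then Lagrangian, and its mean
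curvature $H$ and position vector $z$ satisfy $cH=\ka z^\perp$. Reversing
the signs of $t,\ep,\ka$ and $c$ together if necessary, we take $\ka<0$.
Then $N_c$ is a self-shrinker for $c>0$ and a self-expander for $c<0$.
Any $1\le a\le m$ is allowed, and $a=m$ gives ellipsoids.

By \cite[Th.~B]{JLT} we again have
$w_j={\rm e}^{i\theta_j}\ell_j(u)^{1/2}$. With $Q$ as in \S\ref{s3}, the
quantity $A=Q^{1/2}\sin(\sum_j\theta_j-\vartheta)$ is constant, and
\[
\Bigl(\frac{\dd u}{\dd t}\Bigr)^2=4{\rm e}^{-\ka u}(Q-A^2),\qquad
\frac{\dd\theta_j}{\dd t}=-\frac{\ep_jA{\rm e}^{-\ka u/2}}{\ell_j(u)}.
\]
Call a solution {\it oscillating} if $A>0$ and $u$ is nonconstant. There
is a unique translation of $u$ making $A=1$. So the oscillating solutions,
modulo translations of $t$ and constant changes of the phases
$\theta_j,\vartheta$, are parametrized by $\cA$, and their periods are
given by \eqref{eqbeta}. A dense set of them is periodic, by
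\cite[Th.~F]{JLT}. We can say exactly which.

\begin{thm}
Fix $\ka<0$ and $1\le a\le m$. The period map is a real analytic
diffeomorphism from the space $\cA$ of oscillating solutions of
\eqref{eqjlt} onto
\[
\Bigl\{\xi\in\R^m:\ep_j\xi_j<0\text{ for all }j,\quad
\sum_{j=1}^m\xi_j<0,\quad \sum_{j=1}^a|\xi_j|>1,\quad
\sum_{j=1}^m\xi_j^2<2\Bigr\}.
\]
Let $c\ne0$, with $c>0$ if $a=m$. Then $N_c$ is closed if and only if
$\xi$ is rational. In this case it is embedded if and only if
$n_1=\cdots=n_a=-1$ when $c>0$, or $n_{a+1}=\cdots=n_m=1$ when $c<0$.
\end{thm}

\begin{proof}
The first part is Theorem \ref{thmper}. For the rest, $\pd_t\Phi$ is
${\rm e}^{i\vartheta}\bar WD\Phi$, which does not lie in $\Pi_t$ as $A>0$,
so $\Phi$ is an immersion. The proofs of Lemma \ref{lemclosed} and
Proposition \ref{propemb}(a) use only this, the relation
$|w_j|^2=\ell_j(u)$, and the parity, monotonicity and periodicity of $u$
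and $\psi_j$ stated in \S\ref{s2}. These all hold here.
\end{proof}

When $m=1$ the range is $\pi<|\be_1|<\sqrt2\,\pi$, as found by Abresch and
Langer \cite{AbLa}. In general, the compact self-shrinkers in this family
are those with $a=m$ and $\xi$ rational. The embedded ones have
$\xi=-(1,\ldots,1)/b$, one for each integer $b$ with $\sqrt{m/2}<b<m$.
For these $\al_1=\cdots=\al_m$ by \eqref{eqbeta}, so they belong to the
${\rm SO}(m)$-invariant family of Anciaux \cite{Anci}. No other compact
oscillating self-shrinker in this family is embedded.

\begin{thebibliography}{99}

\bibitem{AbLa} U. Abresch and J. Langer, {\it The normalized curve
shortening flow and homothetic solutions}, J. Differential Geom. 23
(1986), 175--196.

\bibitem{Anci} H. Anciaux, {\it Construction of Lagrangian self-similar
solutions to the mean curvature flow in $\C^n$}, Geom. Dedicata 120
(2006), 37--48.

\bibitem{Brya} R.L. Bryant, {\it Second order families of special
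Lagrangian $3$-folds}, math.DG/0007128, 2000.

\bibitem{CLU} I. Castro, H. Li and F. Urbano, {\it Hamiltonian-minimal
Lagrangian submanifolds in complex space forms}, Pacific J. Math. 227
(2006), 43--63.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, {\it Nature
log-analytique du volume des sous-analytiques}, Illinois J. Math. 44
(2000), 884--888.

\bibitem{Dono} W.F. Donoghue, {\it Monotone Matrix Functions and Analytic
Continuation}, Springer, 1974.

\bibitem{DrMi} L. van den Dries and C. Miller, {\it On the real
exponential field with restricted analytic functions}, Israel J. Math. 85
(1994), 19--56.

\bibitem{ErYu} A. Eremenko and P. Yuditskii, {\it Comb functions},
Contemp. Math. 578 (2012), 99--118.

\bibitem{HaLa} R. Harvey and H.B. Lawson, {\it Calibrated geometries},
Acta Math. 148 (1982), 47--157.

\bibitem{Hask} M. Haskins, {\it Special Lagrangian cones}, Amer. J. Math.
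126 (2004), 845--871.

\bibitem{HaKa} M. Haskins and N. Kapouleas, {\it Twisted products and
${\rm SO}(p)\times{\rm SO}(q)$-invariant special Lagrangian cones},
arXiv:1005.1419, 2010.

\bibitem{Joyc} D. Joyce, {\it Constructing special Lagrangian $m$-folds in
$\C^m$ by evolving quadrics}, Math. Ann. 320 (2001), 757--797.
math.DG/0008155.

\bibitem{JLT} D. Joyce, Y.-I. Lee and M.-P. Tsui, {\it Self-similar
solutions and translating solitons for Lagrangian mean curvature flow},
J. Differential Geom. 84 (2010), 127--161.

\bibitem{Lawl} G. Lawlor, {\it The angle criterion}, Invent. Math. 95
(1989), 437--446.

\bibitem{Pila1} J. Pila, {\it Density of integral and rational points on
varieties}, Ast\'erisque 228 (1995), 183--187.

\bibitem{Pila2} J. Pila, {\it O-minimality and the Andr\'e--Oort
conjecture for $\C^n$}, Ann. of Math. 173 (2011), 1779--1840.

\bibitem{PiWi} J. Pila and A.J. Wilkie, {\it The rational points of a
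definable set}, Duke Math. J. 133 (2006), 591--616.

\end{thebibliography}
\end{document}
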